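\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hP}{\widehat{\P}}
\newcommand{\hE}{\widehat{\E}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
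\numberwithin{equation}{section}

\begin{document}

\title[Stable processes in arbitrary open sets]{Stable processes in arbitrary open sets:\\ Dirichlet heat kernel and Yaglom limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G52, 60J35, 60F05, 47D06}
\keywords{stable process, Dirichlet heat kernel, factorisation, cone, Yaglom limit}

\begin{abstract}
We consider strictly $\alpha$-stable L\'evy processes killed on leaving an open set. If the spherical density is bounded above and below, we determine all open sets in which the Dirichlet heat kernel factorises through the survival probabilities. The answer is an eigenvalue condition strictly weaker than $\kappa$-fatness. For an arbitrary non-degenerate spherical measure, we prove that the Yaglom limit exists in every open cone containing a direction of jumps. For irreducible processes we also treat cones whose closure contains no such direction, and we obtain a polynomial rate in total variation and the optimal moment condition on the initial law. In the remaining position the limit may fail to exist: we give a connected $\kappa$-fat cone in $\R^3$ in which the process with independent coordinates has no Yaglom limit.
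\end{abstract}

\maketitle

\section{Introduction}

This article examines which hypotheses are really needed in two results on killed stable processes: the factorisation of the Dirichlet heat kernel and the existence of the Yaglom limit in cones. Let $\alpha\in(0,2)$ and let $\bfX$ be a strictly $\alpha$-stable L\'evy process in $\Rd$ with L\'evy measure
\[
\nu(B)=\int_{\Sd}\zeta({\rm d}\xi)\int_0^\infty \ind_B(r\xi)\,r^{-1-\alpha}\ud r .
\]
We always assume that $\bfX$ is \emph{non-degenerate}, that is, $\supp\zeta$ spans $\Rd$. The following stronger assumption is in force only where stated.
\begin{enumerate}[leftmargin=2cm]
\item[{\bf A}] The measure $\zeta$ has a density $\lambda$ with respect to the surface measure, and $\theta\le\lambda\le\theta^{-1}$ for some $\theta>0$.
\end{enumerate}
We write $p_t$ for the transition density of $\bfX$, $\tau_D$ for the first exit time from an open set $D$, and $p_t^D$ for the Dirichlet heat kernel. A hat marks objects related to the dual process $-\bfX$. The set $D$ is \emph{$\kappa$-fat up to the scale $R$} if $D\cap B(x,r)$ contains a ball of radius $\kappa r$ for all $x\in\overline D$ and $r\le R$. Le\.zaj \cite[Theorem 1.1]{L} proved that for such sets, under {\bf A},
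\begin{equation}\label{eq:fact}
C^{-1}p_t^D(x,y)\le \P_x(\tau_D>t)\,p_t(x,y)\,\hP_y(\tau_D>t)\le C\,p_t^D(x,y),\qquad x,y\in D,\ 0<t\le R^\alpha .
\end{equation}
Our first result identifies all open sets with this property. Let $\mathcal F$ be the unitary Fourier transform and, for an open set $U$, put
\[
[u]^2=\int_{\Rd}|\xi|^\alpha|\mathcal Fu(\xi)|^2\ud\xi,\qquad \Lambda(U)=\inf\big\{[u]^2\colon u\in C_c^\infty(U),\ \|u\|_2=1\big\}.
\]
For bounded $U$, this is the first Dirichlet eigenvalue of the fractional Laplacian.

\begin{theorem}\label{thm:dhk}
Assume {\bf A}. Let $D\subseteq\Rd$ be a non-empty open set and $R\in(0,\infty]$. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $C$ such that \eqref{eq:fact} holds.
\item There is $C$ such that the first inequality in \eqref{eq:fact} holds.
\item There is $C$ such that $\Lambda(D\cap B(x,r))\le Cr^{-\alpha}$ for all $x\in D$ and all finite $r\in(0,R]$.
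\end{enumerate}
The three constants depend only on each other and on $\bfX$.
\end{theorem}

In particular, the class of admissible sets does not depend on $\lambda$. A $\kappa$-fat set satisfies (c) with $C=\kappa^{-\alpha}\Lambda(B_1)$, and the converse fails by Example \ref{ex:holes}. If (c) holds for some finite $R$, then by monotonicity of $\Lambda$ it holds for every finite $R$. This gives the range $t\le cR^\alpha$ of \cite{L}.

Next, let $\Gamma\ne\Rd$ be a non-empty open cone, so that $r\Gamma=\Gamma$ for all $r>0$. For a probability measure $\gamma$ on $\Gamma$ we consider
\[
\mu_t^\gamma(A)=\P_\gamma\big(t^{-1/\alpha}X_t\in A\,\big|\,\tau_\Gamma>t\big),
\]
and we write $\mu_t^x$ if $\gamma=\delta_x$. By \cite[Theorem 1.2]{L}, if {\bf A} holds, $\Gamma$ is $\kappa$-fat and $\gamma$ has a finite moment of order $\alpha$, then $\mu_t^\gamma$ tends to a probability measure, the \emph{Yaglom limit}. Our second result requires neither {\bf A} nor fatness.

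We call $\bfX$ \emph{irreducible} in $D$ if $\P_x(X_t\in A,\tau_D>t)>0$ for all $t>0$, $x\in D$ and $A\subseteq D$ of positive Lebesgue measure. This holds in every open set if $\supp\zeta=\Sd$, and in every connected open set if $\supp\zeta$ lies in no closed hemisphere (Lemma \ref{lem:irr}). The norm on measures is the total variation.

\begin{theorem}\label{thm:Y}
Let $\bfX$ be a non-degenerate strictly $\alpha$-stable L\'evy process and let $\Gamma\neq\Rd$ be a non-empty open cone.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Gamma\cap\supp\zeta\ne\emptyset$ and $\int|x|^\alpha\gamma({\rm d}x)<\infty$, then $\mu_t^\gamma$ converges in norm to a probability measure on $\Gamma$ as $t\to\infty$.
\item Let $\bfX$ be irreducible in $\Gamma$, and suppose that $\Gamma\cap\supp\zeta\ne\emptyset$ or $\overline\Gamma\cap\supp\zeta=\emptyset$. There are $\beta\ge0$, $\delta>0$, $C<\infty$, a probability measure $\mu$ on $\Gamma$, and a function $M\colon\Gamma\to(0,\infty)$ homogeneous of order $\beta$, such that for all $x\in\Gamma$ and $t>0$,
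\begin{equation}\label{eq:main}
\big\|t^{\beta/\alpha}\,\P_x\big(t^{-1/\alpha}X_t\in\cdot\,,\ \tau_\Gamma>t\big)-M(x)\mu\big\|\le C|x|^\beta\big(1\wedge t^{-1/\alpha}|x|\big)^\delta .
\end{equation}
Moreover, $\|\mu_t^\gamma-\mu\|\to0$ whenever $\gamma$ has a finite moment of order $\beta$. No smaller order $q\in[0,\beta)$ suffices.
\item If $\bfX$ is irreducible in $\Gamma$ and $\Gamma\cap\supp\zeta\ne\emptyset$, then $\beta<\alpha$ and
\[
\|\mu_t^x-\mu\|\le C\big(t^{-1/\alpha}|x|\big)^\delta,\qquad x\in\Gamma,\ t>0 .
\]
\end{enumerate}
\end{theorem}

Under {\bf A}, all three parts apply to every open cone. In general, one position is left out: $\supp\zeta$ may touch $\partial\Gamma$ without entering $\Gamma$. It is natural to conjecture that the Yaglom limit exists there too, at least for symmetric processes in connected fat cones. This is false.

\begin{theorem}\label{thm:no}
Let $\alpha\in(0,2)$ and let $\bfX$ be the process in $\R^3$ whose coordinates are independent copies of the symmetric $\alpha$-stable process. There is a connected $\kappa$-fat open cone $\Gamma$ with $\overline\Gamma\cap\supp\zeta=\{(1,0,0)\}$ such that, for every $x\in\Gamma$, the measures $\mu_t^x$ have no weak limit as $t\to\infty$.
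\end{theorem}

We now place these results in the literature. Factorisations of the form \eqref{eq:fact} go back to Varopoulos \cite{Var}, who studied diffusions in Lipschitz domains. Bogdan, Grzywny and Ryznar \cite{BGR} obtained \eqref{eq:fact} for the isotropic stable process in $\kappa$-fat sets. Besides \cite{L}, extensions to non-symmetric processes were given by Cho, Kim, Song and Vondra\v cek \cite{CKSV} and by Cho and Song \cite{CS}. These two papers allow much more general processes than ours, but they assume fatness. We know of no earlier necessary and sufficient condition on the set.

For the isotropic process, Ba\~nuelos and Bogdan \cite{BB} constructed the Martin kernel of an arbitrary cone and compared it with the survival probability. The Yaglom limit was found by Bogdan, Palmowski and Wang \cite{BPW} for Lipschitz cones and by Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite{BKLP} for fat cones. Armstrong et al.\ \cite{ABGLW} proved its universality among unimodal processes. They listed as open the cases of non-Lipschitz cones and of anisotropic stable processes, even those with independent components. Theorems \ref{thm:Y} and \ref{thm:no} address both questions. For Markov chains, failure of the Yaglom limit was exhibited by Kesten \cite{Ke}.

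Our proofs do not use the boundary Harnack principle. The upper bound in Section \ref{sec:dhk} follows the scheme of \cite{BGR,L}, with a truncated mean exit time in place of the survival probability. For the lower bound we split off a compound Poisson process, as in Meyer's decomposition, and the heat content takes over the role of the inscribed ball. For cones we borrow the Ornstein--Uhlenbeck change of variables from \cite{BJKP,BKLP,L}, but we need neither the factorisation nor a Martin kernel. We show instead that the resulting semigroup has a spectral gap on a weighted $L^1$ space. Lyapunov functions and quasi-compactness are established tools for quasi-stationarity, see \cite{CV,GNW}. What makes them applicable here is Lemma \ref{lem:jump}: a single direction of jumps inside the cone forces the survival probability to decay more slowly than $1/t$, by a power of $t$.

Two matters remain open. We do not characterise the processes for which Theorem \ref{thm:dhk} holds. Some lower bound on $\nu$ is needed, since otherwise two balls need not communicate; see also \cite{CHZ}. We also do not decide which of the cones touched by $\supp\zeta$ have a Yaglom limit.

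Section \ref{sec:pre} collects preliminaries. Theorem \ref{thm:dhk} is proved in Section \ref{sec:dhk}, and Theorems \ref{thm:Y} and \ref{thm:no} in Section \ref{sec:cones}.

\subsection*{Notation}
The letters $c$ and $C$ denote positive constants which may change between occurrences and may depend on $\bfX$. We write $f\approx g$ if $cg\le f\le Cg$. Further, $B_r=B(0,r)$, $|A|$ is the Lebesgue measure of $A$, and $U\Subset D$ means that $\overline U$ is a compact subset of $D$. All sets and functions are Borel.

\section{Preliminaries}\label{sec:pre}

Let $\psi$ be the characteristic exponent and $L$ the generator of $\bfX$. Strict stability and non-degeneracy give $\re\psi(\xi)\approx|\psi(\xi)|\approx|\xi|^\alpha$. Hence $p_t$ is continuous and $p_t\le Ct^{-d/\alpha}$. Also, $\E_0|X_1|^p<\infty$ for $0\le p<\alpha$. Under {\bf A}, the L\'evy density satisfies $\nu(z)\approx|z|^{-d-\alpha}$ and, by \cite[Theorem 1.5]{Wa},
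\begin{equation}\label{eq:hk}
p_t(x,y)\approx t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}.
\end{equation}

\subsection{Killed process}
Let $D$ be open. We use freely the scaling of $\bfX$, the Ikeda--Watanabe formula and Hunt's switching identity \cite[Chapter II]{Be},
\begin{equation}\label{eq:dual}
\int_A\P_x(X_t\in A',\tau_D>t)\ud x=\int_{A'}\hP_y(X_t\in A,\tau_D>t)\ud y .
\end{equation}
The Markov property at time $t/2$ gives
\begin{equation}\label{eq:dens}
\P_x(X_t\in A,\tau_D>t)\le Ct^{-d/\alpha}\,\P_x(\tau_D>t/2)\,|A| .
\end{equation}
If open sets $D_n\Subset D$ increase to $D$, then $\tau_{D_n}\uparrow\tau_D$ a.s., by quasi-left-continuity. Thus, on $\{\tau_D>t\}$, the path up to time $t$ a.s.\ keeps a positive distance from $D^c$. By Fatou's lemma, $x\mapsto\P_x(X_t\in G,\tau_D>t)$ is lower semicontinuous for every open $G$.

Under {\bf A}, the kernel $p_t^D$ is continuous on $D\times D$ and satisfies the Chapman--Kolmogorov equations, and $\widehat p_t^D(x,y)=p_t^D(y,x)$; see \cite[Theorem 3.2]{Vo} and \cite[Section 2.1]{L}.

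Our basic quantity is
\[
m_t(x)=t^{-1}\E_x[\tau_D\wedge t].
\]
Clearly $\P_x(\tau_D>t)\le m_t(x)$ and $\P_x(\tau_D>t/2)\le2m_t(x)$. The next estimate is essentially due to Pruitt \cite{Pr}.

\begin{lemma}\label{lem:exit}
For every stopping time $S$ and every $r>0$,
\begin{equation}\label{eq:exit}
\P_x(\tau_{B(x,r)}\le S)\le Cr^{-\alpha}\,\E_x[S\wedge\tau_{B(x,r)}].
\end{equation}
Consequently, if $x\in D$ and $U=D\cap B(x,1)$, then $m_1(x)\le C\,\E_x[\tau_U\wedge1]$.
\end{lemma}

\begin{proof}
Take a smooth $f\ge0$ with $f(0)=0$ and $f=1$ outside $B_1$. The function $f_r=f((\cdot-x)/r)$ satisfies $|Lf_r|\le Cr^{-\alpha}$, so Dynkin's formula at $S\wedge\tau_{B(x,r)}$ gives \eqref{eq:exit}. For the second claim, note that $\tau_D\wedge1\le\tau_U\wedge1+\ind\{\tau_{B(x,1)}\le\tau_D\wedge1\}$ and use $S=\tau_D\wedge1$.
\end{proof}

\begin{lemma}\label{lem:irr}
The process $\bfX$ is irreducible in $D$ if $\supp\zeta=\Sd$, or if $D$ is connected and $\supp\zeta$ lies in no closed hemisphere.
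\end{lemma}

\begin{proof}
In both cases $p_1(0,0)>0$, by Taylor \cite{Ta}. Fix $y\in D$ and a ball $B=B(y,2r)\subseteq D$. For $w\in B(y,r)$ and $A\subseteq B(y,r)$ we have
\[
\P_w(X_s\in A,\tau_B\le s)\le Csr^{-\alpha}s^{-d/\alpha}|A| .
\]
Indeed, an exit before time $s/2$ is handled by the strong Markov property and \eqref{eq:exit}. An exit after time $s/2$ is handled by the Markov property at $s/2$, by \eqref{eq:dual}, and by \eqref{eq:exit} for the dual process. Hence there is $\eps>0$ such that, for all small $s$, $\P_w(X_s\in A,\tau_D>s)\ge cs^{-d/\alpha}|A|$ whenever $w$ and $A$ lie in $B(y,\eps s^{1/\alpha})$. By iteration, for each $t>0$ there is a ball $G$ centred at $y$ such that
\begin{equation}\label{eq:loc}
\P_w(X_s\in A,\tau_D>s)>0\quad\text{for } s\in[t/2,t],\ w\in G,\ A\subseteq G,\ |A|>0 .
\end{equation}

Every $x\in D$ is joined to $y$ by a finite chain in $D$ with increments in $\supp\nu$. This is trivial in the first case. In the second case the origin is interior to the convex hull of $\supp\zeta$. Thus each $h\in\Rd$ is a finite sum of elements of $\supp\nu$ of total length at most $C|h|$, and connectedness yields the chain. Split $\bfX$ into a compound Poisson process of large jumps, which include these increments, and an independent remainder. For small $s$, with positive probability the former makes exactly the required jumps before time $s$, up to small errors, while the latter stays small. Therefore $\P_x(X_s\in G,\tau_D>s)>0$ for small $s$. Given $A\subseteq D$ with $|A|>0$, we take for $y$ a density point of $A$ and conclude by \eqref{eq:loc}.
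\end{proof}

\subsection{Positive semigroups}
We need the following standard consequence of Perron--Frobenius theory. Recall that the essential growth bound $\omega_{\rm ess}$ of a semigroup $(T_s)$ is characterised by the fact that $T_s$ has essential spectral radius $e^{s\omega_{\rm ess}}$.

\begin{proposition}\label{prop:PF}
Let $(T_s)$ be a positive strongly continuous semigroup on an $L^1$ space, with growth bound $-\beta>\omega_{\rm ess}$. There are $\delta>0$, a non-zero projection $\Pi$ of finite rank commuting with $(T_s)$, and a nilpotent operator $N$ on the range of $\Pi$, such that
\[
\|T_s-e^{-\beta s}e^{sN}\Pi\|\le Ce^{-(\beta+\delta)s},\qquad s\ge0 .
\]
Suppose also that $T_sf>0$ a.e.\ for all $s>0$ and all non-zero $f\ge0$. Then $N=0$ and $\Pi f=\langle f,h\rangle\varphi$, where $\varphi>0$ and $h>0$ a.e.
\end{proposition}

\begin{proof}
By \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}, the spectral bound of the generator equals $-\beta$. Moreover, in each half-plane $\{\re z\ge w\}$ with $w>\omega_{\rm ess}$ the spectrum consists of finitely many poles of finite multiplicity, and on the complementary spectral subspace the growth bound is less than $w$. By positivity, $-\beta$ is one of these poles and the boundary spectrum is cyclic: if it contains $-\beta+iv$, then it contains $-\beta+ikv$ for all integers $k$ \cite[C-III, Theorem 1.1 and Corollary 2.12]{Na}. Being finite, the boundary spectrum is $\{-\beta\}$. This proves the first claim. The second is \cite[C-III, Proposition 3.5]{Na}.
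\end{proof}

\section{Factorisation of the Dirichlet heat kernel}\label{sec:dhk}

In this section we assume {\bf A}, and $D$ is an arbitrary open set. No constant in the first three lemmas depends on $D$, and each statement has a dual version.

\begin{lemma}\label{lem:up}
For all $x,y\in D$ we have $p_2^D(x,y)\le Cm_1(x)\,p_2(x,y)\,\hm_1(y)$.
\end{lemma}

\begin{proof}
By duality and the Chapman--Kolmogorov equations, it suffices to prove that
\[
p_1^D(x,y)\le Cm_1(x)p_1(x,y).
\]
For $\rho=|x-y|\le8$ this follows from \eqref{eq:dens} and \eqref{eq:hk}. Let $\rho>8$ and $U=D\cap B(x,1)$. By the strong Markov property,
\[
p_1^D(x,y)\le\E_x\big[\tau_U<1,\ X_{\tau_U}\in D;\ p_{1-\tau_U}(X_{\tau_U},y)\big].
\]
On $\{|X_{\tau_U}-x|\le\rho/2\}$ the integrand is at most $C\rho^{-d-\alpha}$. The event $\{\tau_U<1,X_{\tau_U}\in D\}$ has probability at most $Cm_1(x)$, by \eqref{eq:exit}. By the Ikeda--Watanabe formula, the remaining part of the expectation is at most
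\[
\int_0^1\!\int_Up_s^U(x,u)\int_{|z-x|>\rho/2}\nu(z-u)p_{1-s}(z,y)\ud z\ud u\ud s\le C\rho^{-d-\alpha}m_1(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:one}
Let $W\subseteq D$ be an open set of diameter at most $K$. There is $c=c(K)$ such that
\[
p_1^D(x,y)\ge c\,m_1(x)\,p_1(x,y)\,\hP_y(\tau_W>1),\qquad x\in D,\ y\in W .
\]
\end{lemma}

\begin{proof}
Put $\nu_0(z)=\theta(1+|z|)^{-d-\alpha}\le\nu(z)$ and $a=\int\nu_0$. Write $\bfX$ as the sum of two independent L\'evy processes, one of which is compound Poisson with L\'evy density $\nu_0$. Let $\sigma$ be its first jump time, $U=D\cap B(x,1)$ and $S=\tau_U\wedge\sigma\wedge1$. The compensation formula gives $\P_x(\sigma\le\tau_U\wedge1)=a\E_xS$. Hence $\E_x[\tau_U\wedge1]\le(1+a)\E_xS$, and Lemma \ref{lem:exit} yields $\E_xS\ge cm_1(x)$.

Consider the paths which stay in $U$ before $\sigma$, land in $W$ at time $\sigma$, and then remain in $W$. For $A\subseteq W$, the compensation formula and the strong Markov property give
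\[
\P_x(X_1\in A,\tau_D>1)\ge\E_x\int_0^S\!\int_W\nu_0(w-X_s)\,\P_w(X_{1-s}\in A,\tau_W>1-s)\ud w\ud s .
\]
Here $\nu_0(w-X_s)\ge cp_1(x,y)$, because $|w-X_s|\le|x-y|+K+1$. By \eqref{eq:dual}, the right-hand side is at least
\[
cp_1(x,y)\,\E_xS\int_A\hP_z(\tau_W>1)\ud z .
\]
We divide by $|A|$ and shrink $A$ to $y$, using the continuity of $p_1^D(x,\cdot)$ and the lower semicontinuity of the last integrand.
\end{proof}

The \emph{heat content} of a bounded open set $W$ is $H_W(t)=\int_W\P_u(\tau_W>t)\ud u$. It is non-increasing in $t$ and, by \eqref{eq:dual}, it is the same for the dual process. The Chapman--Kolmogorov equations give
\begin{equation}\label{eq:H}
H_W(2t)=\int_W\hP_u(\tau_W>t)\,\P_u(\tau_W>t)\ud u .
\end{equation}

\begin{lemma}\label{lem:low}
For all $x,y\in D$ we have $p_2^D(x,y)\ge c\,H_{D\cap B(x,1)}(2)\,m_1(x)\,p_2(x,y)\,\hm_1(y)$.
\end{lemma}

\begin{proof}
Let $W=D\cap B(x,1)$ and $u\in W$. Lemma \ref{lem:one}, its dual version and \eqref{eq:hk} give
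\[
p_1^D(x,u)\ge cm_1(x)\hP_u(\tau_W>1),\qquad p_1^D(u,y)\ge c\,\P_u(\tau_W>1)\,p_2(x,y)\,\hm_1(y).
\]
We multiply these inequalities, integrate over $u\in W$ and apply \eqref{eq:H}.
\end{proof}

The next lemma links the heat content of $\bfX$ with the eigenvalue of the fractional Laplacian.

\begin{lemma}\label{lem:eig}
Let $W$ be a non-empty bounded open set.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $\Lambda(W)H_W(1)\le C|W|$.
\item If $W$ lies in a ball of radius $1$ and $\Lambda(W)\le K$, then $H_W(2)\ge c(K)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v(y)=\hE_y\tau_W$, which vanishes off $W$, and put $I(W)=\int v=\int_0^\infty H_W(t)\ud t$. For $h>0$, the Markov property gives
\[
v(y)-\hE_yv(X_h)\le v(y)-\hE_y[v(X_h);\tau_W>h]=\hE_y[\tau_W\wedge h]\le h .
\]
We multiply by $v(y)$, integrate and use Plancherel's theorem to get
\[
\int h^{-1}\big(1-\re e^{-h\psi}\big)|\mathcal Fv|^2\le I(W).
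\]
Letting $h\to0$, by Fatou's lemma we obtain
\begin{equation}\label{eq:v}
[v]^2\le CI(W).
\end{equation}

(i) Since $I(W)^2\le|W|\|v\|_2^2$, we have $[v]^2/\|v\|_2^2\le C|W|/I(W)$. Apply this to open sets $W_n\Subset W$ increasing to $W$. Mollifications of the corresponding functions $v_n$ belong to $C_c^\infty(W)$, so $\Lambda(W)\le C|W|/I(W_n)$. Finally, $I(W_n)\uparrow I(W)\ge H_W(1)$.

(ii) Constants may now depend on $K$. Choose $u\in C_c^\infty(W)$ with $\|u\|_2=1$ and $[u]^2\le2K$. We may take $u\ge0$, by passing to a mollification of $|u|$. Splitting the Fourier integral at $|\xi|=\rho$ gives $1\le C\rho^d\|u\|_1^2+\rho^{-\alpha}[u]^2$. With $\rho^\alpha=4K$ we get $\|u\|_1\ge c$. By Dynkin's formula, $u(x)=-\E_x\int_0^{\tau_W}Lu(X_s)\ud s$. Hence \eqref{eq:dual} and \eqref{eq:v} yield
\[
c\le\int u=-\int v\,Lu\le C[u][v]\le CI(W)^{1/2}.
\]
Thus $I(W)\ge c_1$. On the other hand, $\sup_x\E_x\tau_W\le C$, so the Markov property gives $I(W)\le t|B_1|+CH_W(t)$ for all $t>0$. Therefore $H_W(t_0)\ge c$ for $t_0=c_1/(2|B_1|)$.

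It remains to pass from $t_0$ to $2$. For $t\in[t_0,2]$, Lemma \ref{lem:one} with $D=W$ and scaling give
\[
p_t^W(x,y)\ge c\,\P_x(\tau_W>t/2)\,\hP_y(\tau_W>t),\qquad x,y\in W.
\]
By \eqref{eq:H},
\[
H_W(3t/2)=\int_W\int_W\hP_x(\tau_W>t/2)\,p_t^W(x,y)\ud y\ud x\ge cH_W(t)^2 .
\]
A bounded number of iterations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dhk}]
Assume (c) and let $t\le R^\alpha$. After rescaling we may suppose that $t=2$ and $\Lambda(D\cap B(x,1))\le C$ for all $x\in D$. Lemmas \ref{lem:up}, \ref{lem:low} and \ref{lem:eig}(ii) give
\[
p_2^D(x,y)\approx m_1(x)\,p_2(x,y)\,\hm_1(y),\qquad x,y\in D .
\]
Integrating over $y\in W=D\cap B(x,1)$, we get
\[
m_1(x)\ge\P_x(\tau_D>2)\ge cm_1(x)\int_W\hm_1(y)\ud y\ge cm_1(x)H_W(1)\ge cm_1(x).
\]
In the same way $\hm_1(y)\approx\hP_y(\tau_D>2)$. This proves (a), and (a) trivially implies (b).

Assume (b), let $t\le R^\alpha$ and rescale so that $t=1$. We integrate the inequality in $y$ and divide by $\P_x(\tau_D>1)$, which is positive by Lemma \ref{lem:irr}. This gives
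\[
\int_Dp_1(x,y)\,\hP_y(\tau_D>1)\ud y\ge1/C .
\]
Hence there are $K$ and $c_1>0$, depending only on $C$ and $\bfX$, such that
\[
\int_{D\cap B(x,K)}\hP_y(\tau_D>1)\ud y\ge c_1 .
\]
Let $W=D\cap B(x,K')$, where $K'\ge2K\vee1$. By \eqref{eq:exit}, for $y\in D\cap B(x,K)$ we have $\hP_y(\tau_D>1)\le\hP_y(\tau_W>1)+C(K')^{-\alpha}$. For a suitably large $K'$ we get $H_W(1)\ge c_1/2$, and Lemma \ref{lem:eig}(i) gives $\Lambda(W)\le C'$. Undoing the scaling, we see that $\Lambda(D\cap B(x,K't^{1/\alpha}))\le C'/t$ for all $t\le R^\alpha$. This implies (c).
\end{proof}

\begin{example}\label{ex:holes}
Let $d>\alpha$. Remove from $\Rd$ the closed balls with centres $z\in\mathbb Z^d\setminus\{0\}$ and radii $\rho_z=\frac1{20}|z|^{-\alpha/(d-\alpha)}$. The resulting set $D$ has finite inradius, so it is not fat up to the scale $\infty$. Nevertheless, \eqref{eq:fact} holds for all $t>0$.

Indeed, $D$ is fat up to every finite scale, so we need to check (c) only for large $r$. Pick $x'$ with $|x'-x|=r/2$ and $|x'|\ge r/2$. Let $\phi$ be a rescaled bump function supported in $B(x',r/4)$, with values in $[0,1]$. For lattice points $z\in B(x',r/3)$, let $\chi_z$ be rescaled bump functions with values in $[0,1]$, equal to $1$ on $B(z,2\rho_z)$ and supported in $B(z,3\rho_z)$. Then $[\chi_z]^2=C\rho_z^{d-\alpha}\le Cr^{-\alpha}$. Recall that $[u]^2$ is a multiple of $\iint|u(x)-u(y)|^2|x-y|^{-d-\alpha}\ud x\ud y$. Since the supports are disjoint, $\chi=\sum\chi_z$ satisfies $[\chi]^2\le\sum[\chi_z]^2\le Cr^{d-\alpha}$. The function $u=\phi(1-\chi)$ belongs to $C_c^\infty(D\cap B(x,r))$, and $\|u\|_2^2\ge cr^d$ and $[u]^2\le([\phi]+[\chi])^2\le Cr^{d-\alpha}$.
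\end{example}

\section{Stable processes in general cones}\label{sec:cones}

From now on we do not assume {\bf A}. We write $\tau=\tau_\Gamma$, and $m_t$ refers to $D=\Gamma$.

\subsection{Survival probability and moments}

\begin{lemma}\label{lem:jump}
Suppose that $\Gamma\cap\supp\zeta\ne\emptyset$. There is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:jump}
\P_x(\tau>t)\ge c_0\,m_t(x),\qquad x\in\Gamma,\ t\ge|x|^\alpha .
\end{equation}
Consequently, with $\beta_0=\alpha(1-c_0)<\alpha$, we have
\begin{equation}\label{eq:poly}
\P_x(\tau>t)\ge c_0\,m_{t_0}(x)\,(t/t_0)^{-\beta_0/\alpha},\qquad t\ge t_0\ge|x|^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may take $t=1$ and $|x|\le1$. Choose $r$ with $\P_0(\tau_{B_r}>1)\ge1/2$. Take $\xi\in\Gamma\cap\supp\zeta$ and a multiple $h$ of $\xi$ so large that $|h|\ge5$ and $B(h,r+3)\subseteq\Gamma$. Then $\nu(B(h,1))>0$. Let $U=\Gamma\cap B(x,1)\subseteq B_2$. A jump from $U$ by a vector in $B(h,1)$ lands in $B(h,3)$, which is disjoint from $U$. The Ikeda--Watanabe formula and Lemma \ref{lem:exit} give
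\[
\P_x\big(X_{\tau_U}\in B(h,3)\big)\ge\nu(B(h,1))\,\E_x\tau_U\ge cm_1(x).
\]
From any point of $B(h,3)$ the process survives for a unit of time with probability at least $1/2$. This proves \eqref{eq:jump}.

The function $F(t)=\E_x[\tau\wedge t]$ is Lipschitz, and \eqref{eq:jump} says that $F'(t)\ge c_0F(t)/t$ for a.e.\ $t\ge t_0$. Thus $F(t)\ge F(t_0)(t/t_0)^{c_0}$. Inserting this in \eqref{eq:jump} gives \eqref{eq:poly}.
\end{proof}

\begin{lemma}\label{lem:mom}
The estimate
\begin{equation}\label{eq:mom}
\E_x\big[|X_t|^p;\tau>t\big]\le C\big(|x|^p+t^{p/\alpha}\big),\qquad x\in\Gamma,\ t>0,
\end{equation}
holds for all $p\in[0,\alpha)$. If $\overline\Gamma\cap\supp\zeta=\emptyset$, it holds for all $p\ge0$.
\end{lemma}

\begin{proof}
The first claim is true even without killing. For the second, let $t=1$. There is $K$ such that $|h|\le K\dist(h,\overline\Gamma)$ for all $h\in\supp\nu$. Hence every jump before time $\tau$ satisfies $|X_s-X_{s-}|\le K|X_{s-}|$. Let $N$ be the number of jumps of size greater than $1$ up to time $1$. Let $Z$ be the oscillation on $[0,1]$ of the process with these jumps removed. The variable $N$ is Poisson, while $Z$ is independent of $N$ and has all moments. It remains to note that $|X_1|\le(1+K)^N(|x|+(N+1)Z)$ on $\{\tau>1\}$.
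\end{proof}

\subsection{Yaglom limit in cones}
For $s\ge0$, $x\in\Gamma$ and $A\subseteq\Gamma$ define
\[
T_s(x,A)=\P_x\big(e^{-s}X_t\in A,\ \tau>t\big),\qquad\text{where } t=e^{\alpha s}-1 .
\]
By scaling and the Markov property, these kernels form a semigroup. We let it act on densities: $T_sf$ is the density of the measure $\int f(x)T_s(x,\cdot)\ud x$. Let $f_x$ be the density of $\P_x(X_1\in\cdot\,,\tau>1)$. The same two properties show that
\begin{equation}\label{eq:orbit}
T_sf_x=f_{e^{-s}x}\quad\text{is the density of}\quad\P_x\big(t^{-1/\alpha}X_t\in\cdot\,,\tau>t\big)\quad\text{for } t=e^{\alpha s}.
\end{equation}

\begin{lemma}\label{lem:ess}
Let $0<p<p'$ and suppose that \eqref{eq:mom} holds for $p$ and $p'$. Then $(T_s)$ is a positive strongly continuous semigroup on $E=L^1(\Gamma,(1+|y|^p)\ud y)$. Its restriction to any closed invariant ideal $J\subseteq E$ satisfies $\omega_{\rm ess}\le-p$.
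\end{lemma}

\begin{proof}
By \eqref{eq:mom}, for $q\in\{p,p'\}$,
\begin{equation}\label{eq:lyap}
\int(1+|y|^q)\,T_s(x,{\rm d}y)\le C_1\big(1+e^{-qs}|x|^q\big),
\end{equation}
where $C_1$ does not depend on $s$. In particular $\sup_s\|T_s\|<\infty$. Let $0\le f\in C_c(\Gamma)$ and $s\to0$. The function $T_sf$ is dominated by its counterpart without killing, which tends to $f$ in $L^1(\Rd)$, and $\int T_sf\to\int f$. Hence $T_sf\to f$ in $L^1(\Rd)$. By \eqref{eq:lyap} with $q=p'$, the convergence also holds in $E$. This proves strong continuity.

A closed ideal $J$ consists of the functions vanishing a.e.\ outside some subset of $\Gamma$, so it is an $L^1$ space. Fix $s>0$ and write $T_s=K+Q$ on $J$, where $Kf=T_s(f\ind_{|x|\le e^s})$. By \eqref{eq:lyap}, $\|Q\|\le\rho:=2C_1e^{-ps}$. By \eqref{eq:dens} and \eqref{eq:lyap}, the image of the unit ball under $K$ is bounded both in $L^\infty$ and in $L^1((1+|y|^{p'})\ud y)$. Thus $K$ is weakly compact, by the Dunford--Pettis criterion.

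A product of two weakly compact operators on $L^1$ is compact \cite[VI.8.13]{DS}. So all terms of $(K+Q)^n$ which contain $K$ at least twice are compact. The other terms have total norm at most $\rho^n+n\|K\|\rho^{n-1}$. Therefore $e^{s\omega_{\rm ess}}\le2C_1e^{-ps}$, and we let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
(a) Take $\beta_0$ from Lemma \ref{lem:jump} and choose $\beta_0<p<p'<\alpha$. By \eqref{eq:mom}, the function $f=\int f_x\,\gamma({\rm d}x)$ belongs to $E$. By \eqref{eq:orbit}, $T_sf/\|T_sf\|_1$ is the density of $\mu_t^\gamma$ for $t=e^{\alpha s}$. By \eqref{eq:poly}, $\|T_sf\|_1\ge ce^{-\beta_0s}$ for large $s$.

Let $J_0$ consist of the $g\in E$ such that $|g|$ is dominated by a finite linear combination of the functions $T_sf$, $s\ge0$. Its closure $J$ is an invariant ideal. The growth bound $-b$ of the semigroup on $J$ satisfies $-b\ge-\beta_0>-p$. By Lemma \ref{lem:ess}, Proposition \ref{prop:PF} applies on $J$.

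We claim that $\Pi f\ne0$. Otherwise $\|T_sf\|_E=O(e^{-(b+\delta)s})$, and by positivity the same bound holds for every $g\in J_0$. This forces $\Pi g=0$ for all $g\in J_0$, so $\Pi=0$, a contradiction. Let $k$ be the largest integer with $N^k\Pi f\ne0$. Then
\[
s^{-k}e^{bs}\,T_sf\longrightarrow N^k\Pi f/k!\qquad\text{in } E .
\]
The limit is non-negative and non-zero, and (a) follows after normalisation.

(b) We first find $p$ such that Lemma \ref{lem:ess} applies and the growth bound $-\beta$ of $(T_s)$ on $E$ exceeds $-p$. If $\Gamma\cap\supp\zeta\neq\emptyset$, the choice made in (a) works, and $\beta\le\beta_0<\alpha$. If $\overline\Gamma\cap\supp\zeta=\emptyset$, fix an open ball $G\Subset\Gamma$. The function $T_1(\cdot,G)$ is positive and lower semicontinuous, so on $G$ it is at least $e^{-\beta_1}$ for some finite $\beta_1\ge0$. Hence $T_n(x,G)\ge e^{-\beta_1n}$ for $x\in G$, and $\beta\le\beta_1$ for every choice of $p$. By Lemma \ref{lem:mom} we may take any $p>\beta_1$.

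By irreducibility, $T_sf>0$ a.e.\ for $s>0$ and non-zero $f\ge0$. Proposition \ref{prop:PF} gives a probability density $\varphi>0$ and a function $h>0$ such that
\begin{equation}\label{eq:gap}
\|T_sf-e^{-\beta s}\langle f,h\rangle\varphi\|_E\le Ce^{-(\beta+\delta)s}\|f\|_E,\qquad f\in E,\ s\ge0,
\end{equation}
where $\langle f,h\rangle=\int fh$. Moreover, $T_s\varphi=e^{-\beta s}\varphi$ and $\langle T_sf,h\rangle=e^{-\beta s}\langle f,h\rangle$. Since $T_s$ does not increase mass, $\beta\ge0$. We put
\[
\mu({\rm d}y)=\varphi(y)\ud y,\qquad M(x)=\langle f_x,h\rangle>0 .
\]
By \eqref{eq:orbit}, $M$ is homogeneous of order $\beta$. By \eqref{eq:mom}, $\|f_x\|_E\le C$ for $|x|=1$, so $M(x)\le C|x|^\beta$ on $\Gamma$. Applying \eqref{eq:gap} to $f_{x/|x|}$ with $e^{-s}=|x|$, we get
\begin{equation}\label{eq:small}
\|f_x-M(x)\varphi\|_1\le C|x|^{\beta+\delta}\,\|f_{x/|x|}\|_E,\qquad |x|\le1 .
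\end{equation}
For $|x|>1$ the left-hand side is at most $1+M(x)\le C|x|^\beta$. Replacing $x$ by $t^{-1/\alpha}x$, we obtain \eqref{eq:main}.

If $\int|x|^\beta\gamma({\rm d}x)<\infty$, then \eqref{eq:main} and dominated convergence show that $t^{\beta/\alpha}\P_\gamma(t^{-1/\alpha}X_t\in\cdot\,,\tau>t)$ tends in norm to $(\int M\ud\gamma)\,\mu$. Hence $\|\mu_t^\gamma-\mu\|\to0$.

Now let $0\le q<q'<\beta$ and $z\in\Gamma$. Let $\gamma$ be the law of $\varrho z$, where $\varrho$ is a random variable with $\P(\varrho>r)=r^{-q'}$ for $r\ge1$. Then $\gamma$ has a finite moment of order $q$. By scaling, $\P_\gamma(\tau>t)\ge t^{-q'/\alpha}\P_z(\tau>1)$ for $t\ge1$. If $\mu_t^\gamma$ converged to $\mu$, we would have
\[
\frac{\P_\gamma(\tau>2t)}{\P_\gamma(\tau>t)}=\int\P_y(\tau>1)\,\mu_t^\gamma({\rm d}y)\longrightarrow\P_\mu(\tau>1)=2^{-\beta/\alpha}.
\]
This would give $\P_\gamma(\tau>t)=t^{-\beta/\alpha+o(1)}$, a contradiction.

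(c) We have already seen that $\beta<p<\alpha$. Let $x\in\Gamma$ with $|x|=1$ and put $u=\P_x(\tau>1)$. By \eqref{eq:jump}, $m_1(x)\le Cu$. Hence \eqref{eq:dens} and \eqref{eq:exit} give
\[
f_x\le Cu,\qquad\int_{|y|\ge r}f_x(y)\ud y\le Cr^{-\alpha}u\quad\text{for } r\ge2 .
\]
The second bound implies $\|f_x\|_E\le Cu$. It also provides $r$, independent of $x$, with $\int_{B_r}f_x\ge u/2$. Since $h>0$ a.e., the first bound provides $\eps>0$, independent of $x$, with $\int_{B_r\cap\{h<\eps\}}f_x\le u/4$. Therefore $M(x)\ge\eps u/4\ge c\|f_x\|_E$.

Now \eqref{eq:small} yields $\|f_x/M(x)-\varphi\|_1\le C|x|^\delta$ for all $x\in\Gamma$ with $|x|\le1$. It follows that $\|\mu_1^x-\mu\|\le2C|x|^\delta$ for such $x$. For $|x|>1$ a bound of this form is trivial. We conclude by scaling.
\end{proof}

\begin{remark}
In the setting of part (b), $t^{\beta/\alpha}\P_x(\tau>t)\to M(x)$, and this quantity is bounded by $C|x|^\beta$. The Markov property, \eqref{eq:mom} and dominated convergence then give $\E_x[M(X_t);\tau>t]=M(x)$. In the setting of \cite{L}, $M$ is a multiple of the Martin kernel. Here it comes out of the proof and is not an ingredient of it.
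\end{remark}

\subsection{A cone without the Yaglom limit}
In this subsection $d=3$, points are written as $x=(y,z_1,z_2)$, and the coordinates of $\bfX$ are independent, each with L\'evy density $|h|^{-1-\alpha}$. Thus $L=L_0+L_1+L_2$, where $L_0$ acts on $y$ and $L_j$ acts on $z_j$. In the open positive octant we put $v_j=\log(y/z_j)$.

Fix a small $\eps>0$ and a large $b_1$, both depending only on $\alpha$ and specified in Lemma \ref{lem:super}. Let $a_k=b_k^2$ and $b_{k+1}=a_k^2$. Define the open convex cones
\[
\Sigma=\{v_1,v_2>b_1,\ |v_1-v_2|<\eps\},\qquad Q_k=\{a_k<v_1,v_2<b_{k+1}\},
\]
and put
\[
\Gamma_n=\Sigma\cup\bigcup_{k<n}Q_k\quad(n=1,2,\ldots,\infty),\qquad\Gamma=\Gamma_\infty .
\]
The section of $\Gamma$ at $y=1$ is a thin sector carrying a sequence of squares which shrink to its vertex. At suitable times, the cheapest way to survive is to make one long jump along the $y$-axis into $Q_k$ and stay there. Returning through the thin sector is much more costly. The next lemma quantifies this cost.

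Let $\chi_n\colon\R\to[0,1]$ be smooth, with $|\chi_n'|\le2$. We require that $\chi_n=0$ on the intervals $[a_k-2,b_{k+1}+2]$, $k<n$, and $\chi_n=1$ outside the intervals $[a_k-3,b_{k+1}+3]$, $k<n$. Put $\Phi_n(v)=\int_0^v\chi_n$.

\begin{lemma}\label{lem:super}
Let $\eps$ be small enough and $b_1$ large enough. Let $1\le n\le\infty$, $q\in[\frac14,\alpha+\frac34]$ and $0\le\eta\le1/b_n$, with $\eta=0$ if $n=\infty$. Then the function
\[
V(x)=y^{\alpha+\eta}(z_1z_2)^{\alpha/2}e^{-q\Phi_n(v_1)}
\]
satisfies $\E_x[V(X_S);S<\tau_{\Gamma_n}]\le V(x)$ for all $x\in\Gamma_n$ and all bounded stopping times $S$.
\end{lemma}

\begin{proof}
Put $u=V\ind_{\Gamma_n}$. It suffices to prove that $Lu\le0$ on $\Gamma_n$. Indeed, given $U\Subset\Gamma_n$, write $u$ as the sum of a function in $C_c^2(\Gamma_n)$ and a non-negative function vanishing near $\overline U$. The formulae of Dynkin and Ikeda--Watanabe then give $\E_xu(X_{S\wedge\tau_U})\le u(x)$, and we let $U\uparrow\Gamma_n$.

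Fix $x\in\Gamma_n$. Constants below depend only on $\alpha$. As a function of $(\log y,\log z_1,\log z_2)$, the function $\log V$ has uniformly bounded derivatives of the first and second order.

\emph{Step 1.} We show that
\begin{equation}\label{eq:Lz}
(L_1+L_2)u(x)\le-c\,e^{\alpha\sqrt{v_1-1}}\,y^{-\alpha}u(x).
\end{equation}
Let $j\in\{1,2\}$ and let $x'$ be obtained from $x$ by replacing $z_j$ with $z'$.

Suppose first that $v_1,v_2\in[a_k-1,b_{k+1}+1]$ for some $k<n$. If $x'\in\Gamma_n$, then $x'\in\Sigma\cup Q_k$, so both $v$-coordinates of $x'$ lie in $[a_k-2,b_{k+1}+2]$. On this interval $\Phi_n$ is constant. With $\ell=e^{2-a_k}y>z_j$ we thus have
\[
u(x')\le u(x)\,(z'/z_j)^{\alpha/2}\,\ind_{(0,\ell]}(z'),
\]
with equality for $z'$ near $z_j$. The function $z_+^{\alpha/2}$ is harmonic on $(0,\infty)$ for the one-dimensional process. Therefore
\[
L_ju(x)\le-u(x)z_j^{-\alpha/2}\int_\ell^\infty z^{\alpha/2}(z-z_j)^{-1-\alpha}\ud z\le-\ell^{-\alpha}u(x).
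\]
Since $v_1\le a_k^2+1$, this gives \eqref{eq:Lz}.

In the remaining case $x\in\Sigma$, and neither $v_1$ nor $v_2$ lies in an interval $(a_k,b_{k+1})$ with $k<n$. Then $x'\in\Gamma_n$ forces $x'\in\Sigma$, and hence $|z'-z_j|\le3\eps z_j$. By Taylor's formula,
\[
L_ju(x)\le u(x)(3\eps z_j)^{-\alpha}\big(C\eps^2-2/\alpha\big)\le-z_j^{-\alpha}u(x)
\]
if $\eps$ is small. As $z_1^{-\alpha}=e^{\alpha v_1}y^{-\alpha}$, \eqref{eq:Lz} follows again.

\emph{Step 2.} We show that
\begin{equation}\label{eq:Ly}
L_0u(x)\le Cv_1^8\,y^{-\alpha}u(x).
\end{equation}
For $\rho>0$ we have
\[
u(\rho y,z_1,z_2)\le u(x)\,\rho^{\alpha+\eta}\exp\big(-q\Phi_n(v_1+\log\rho)+q\Phi_n(v_1)\big),
\]
with equality near $\rho=1$, and the left-hand side vanishes for $\rho\le0$. By Taylor's formula, the range $|\rho-1|\le1/2$ contributes at most $C$ to $y^\alpha L_0u(x)/u(x)$. For $\rho<1/2$ the right-hand side is at most $u(x)\rho^{\alpha-q}\le u(x)\rho^{-3/4}$, so this range also contributes at most $C$. With $\Delta(w)=\Phi_n(w)-\Phi_n(v_1)$, the range $\rho>3/2$ contributes at most
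\[
C\int_{v_1}^\infty e^{\eta(w-v_1)-q\Delta(w)}\ud w\le C\int_{v_1}^\infty e^{-\Delta(w)/8}\ud w .
\]
Here we used $q\ge1/4$ and $\eta(w-v_1)\le2+\Delta(w)/8$. The latter holds because $\eta\le1/b_n\le1/8$ and $\chi_n=1$ on $(b_n+3,\infty)$.

Let $l$ be the least index with $b_l\ge v_1$. Then $l\ge2$ and $a_l=b_{l-1}^8\le v_1^8$. If $w\in[a_i,a_{i+1})$ with $i\ge l$, then $[b_i+3,a_i-3]\subseteq[v_1,w]$. Since $a_{i+1}=a_i^4$, we get $\Delta(w)\ge a_i/2\ge w^{1/4}/2$. The last integral is therefore at most $v_1^8+C$, which proves \eqref{eq:Ly}.

Finally, $v_1>b_1$ on $\Gamma_n$. For large $b_1$, \eqref{eq:Lz} and \eqref{eq:Ly} give $Lu\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Each $Q_k$ meets $\Sigma$, so $\Gamma$ is connected. Clearly $\overline\Gamma\cap\supp\zeta=\{e_1\}$, where $e_1=(1,0,0)\in\partial\Sigma$. The convex cone $\Sigma$ is fat at all scales. To check the fatness of $\Gamma$, it remains to consider $x\in\overline{Q_k}$ with $y=1$. Put $\vartheta=e^{-a_k}$. If $r\ge4\vartheta$, then $B(x,r)\supseteq B(e_1,r/2)$, and we use the fatness of $\Sigma$. If $r<4\vartheta$, we shrink the ball $B((1,\vartheta/2,\vartheta/2),\vartheta/8)\subseteq Q_k$ towards $x$ by the factor $r/(4\vartheta)$. By convexity, this gives a ball of radius $r/32$ in $Q_k\cap B(x,r)$.

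Fix $x\in\Gamma$ and a compact set $F\subseteq\Gamma$. Constants may now depend on $x$ and $F$, but not on $k$, which is large. Put $r=e^{b_{k+1}/2}$ and $t=t_k=r^\alpha$.

\emph{Lower bound.} Let $\rho=2re^{a_k}$. Take a ball $B\Subset\Gamma$ centred at $x$ and $\eps_0>0$ such that $z_1,z_2\in[2\eps_0,1/\eps_0]$ on $B$. The box $(\rho,4\rho)\times(\eps_0,\eps_0+r)^2$ lies in $Q_k$ for large $k$. By the Ikeda--Watanabe formula, with probability at least $c\rho^{-\alpha}$ the process leaves $B$ by a jump of the first coordinate into $[2\rho,3\rho]$. After that, the first coordinate stays in $(\rho,4\rho)$ for time $t$ with probability at least $1/2$, by \eqref{eq:exit}.

For the one-dimensional process, \cite[Theorem 1.1]{CKS} and scaling give $\P_z(\tau_{(0,r)}>r^\alpha)\ge c(z/r)^{\alpha/2}$ for $0<z\le r/2$. So each of the other two coordinates stays in $(\eps_0,\eps_0+r)$ for time $t$ with probability at least $cr^{-\alpha/2}$. By independence,
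\begin{equation}\label{eq:lb}
\P_x(\tau>t)\ge c\rho^{-\alpha}r^{-\alpha}\ge c\,e^{-\alpha a_k}t^{-2}.
\end{equation}

\emph{Upper bound.} Let $\sigma$ be the first exit time from $\Gamma\cap\{v_1<a_k\}$. This set contains $x$ and is contained in $\Gamma_k$. Apply Lemma \ref{lem:super} with $n=k$, $q=1/4$ and $\eta=1/b_k$. We have $V(x)\le C$ and $V\ge cr^{2\alpha+\eta}$ on $rF$. Hence
\begin{equation}\label{eq:ub1}
\P_x(X_t\in rF,\ \sigma>t)\le Ct^{-2}r^{-\eta}=Ct^{-2}e^{-b_k^3/2}.
\end{equation}

Next let $V^-$ and $V^+$ correspond to $n=\infty$, $\eta=0$, and to $q=1/4$ and $q=\alpha+3/4$, respectively. On $\{\sigma<\tau\}$ we have $v_1(X_\sigma)\ge a_k$. Since $\Phi_\infty(a_k)\ge a_k-b_k-6$, on this event
\[
V^+(X_\sigma)\le e^{-(\alpha+1/2)(a_k-b_k-6)}\,V^-(X_\sigma).
\]
Moreover, $V^+\ge ct^2$ on $rF$. We use the strong Markov property at $\sigma$ and apply Lemma \ref{lem:super} first to $V^+$ and then to $V^-$. This gives
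\begin{equation}\label{eq:ub2}
\begin{aligned}
\P_x(X_t\in rF,\ \sigma\le t<\tau)&\le Ct^{-2}\,\E_x\big[V^+(X_\sigma);\ \sigma\le t,\ \sigma<\tau\big]\\
&\le Ct^{-2}e^{-(\alpha+1/2)(a_k-b_k-6)}.
\end{aligned}
\end{equation}

\emph{Conclusion.} Since $a_k=b_k^2$, the estimates \eqref{eq:lb}--\eqref{eq:ub2} yield
\[
\mu_{t_k}^x(F)\le C\Big(e^{\alpha b_k^2-b_k^3/2}+e^{-b_k^2/2+(\alpha+1/2)b_k}\Big)\longrightarrow0 .
\]
Suppose that $\mu_t^x$ converges weakly to a probability measure $\mu$ on $\R^3$. As $F$ was arbitrary, $\mu(\Gamma)=0$. So $\mu$ is concentrated on $\partial\Gamma$, which is a Lebesgue null set.

On the other hand, \eqref{eq:lb} gives $\P_x(\tau>t_k)\ge ct_k^{-3}$. Hence there are arbitrarily large $s$ with $\P_x(\tau>s/2)\le16\,\P_x(\tau>s)$, for otherwise we would have $\P_x(\tau>s)=O(s^{-4})$. By \eqref{eq:dens}, for these $s$ the measures $\mu_s^x$ have uniformly bounded densities. Thus $\mu$ is absolutely continuous, a contradiction.
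\end{proof}

\end{document}
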